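# The X–Y duality of Kontsevich-type matrix models from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hock, Lindner and Wulkenhaar proved that two families of Fock space correlators, attached to the Kontsevich matrix model with arbitrary potential, are X–Y dual. We give a short proof of this theorem and of its parametrised form. We introduce one elementary transform and compute it twice. On vertex operators it is conjugation by the content operator, by the Leibniz rule. On their expectation values it is the X–Y duality formula, by a change of variables in a residue.

## 1. Known results and what is new

The main result of [HLW] is Theorem 4.7 in §4.4, with its parametrised form in §B.7. It says that currents inserted on the two sides of an operator $\mathcal D^{-1}$ have X–Y dual cumulants.

Relations of this kind were found by Bychkov, Dunin-Barkowski, Kazarian and Shadrin [BDKS1–3], and in free probability by Borot, Charbonnier, Garcia-Failde, Leid and Shadrin [BCGLS]. Hock [H] and Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [ABDKS1] reduced these relations to their present form. The parametrised form appears in [ABDKS1]. The paper [ABDKS2] recasts the duality as a formal Gaussian integral, and refers to [ABDKS1] for the link with $\mathcal D$.

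All proofs of this link known to me first derive a more complicated formula and then simplify it. In [HLW, Appendices A and B], which follow [ABDKS1], the steps are:

- a conjugation formula for multiplicatively parametrised vertex operators;
- a nonlinear reparametrisation, using the quoted identity [ABDKS1, Lemma 3.4];
- the evaluation of a "$\mathcal U$-operation";
- a separate argument for the spectral curve, whose integration constant is left to [BDKS3];
- the simplification of a two-parameter vertex operator;
- an $\hbar$-deformation lemma that removes the remaining shifts.

**What is new is the proof.** We obtain the parametrised formula directly, and Lemmas 1 and 2 replace the whole list above. The only other step is the usual expansion in graphs, proved in Lemma 3. The only result we quote is the textbook boson–fermion formula (8). The spectral curve relation, including its constant, comes out of the same computation.

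The vertex operators we use are those of [ABDKS1]. The view of the duality as a Fourier transform goes back to [KM] and [ABDKS2]. The residue step in Lemma 2 is Lagrange inversion, which also underlies [BDKS1]. The derivative formula in Lemma 1 is a degenerate case of Rodrigues' formula for Jacobi polynomials.

Section 2 states the theorem and Section 3 is the complete proof. Section 4 is a supplement that deduces the other duality theorems of [HLW].

## 2. The theorem

### Correlators

Let $\Lambda=\mathbb C((\hbar))[p_1,p_2,\dots]$, with Schur basis $s_\lambda$. For $k>0$ put $J_{-k}=p_k$ and $J_k=k\,\partial/\partial p_k$. Put $J_0=1/\hbar$ and
$$
J(X)=\sum_{k\in\mathbb Z}X^{k-1}J_k,\qquad J^\vee(Y)=\sum_{k\in\mathbb Z}Y^{k-1}J_{-k},\qquad
\mathcal Ds_\lambda=\prod_{(i,j)\in\lambda}(1+\hbar(j-i))\,s_\lambda .
$$
In [HLW], $J_0=0$. Our choice only builds the summand $1$ of (4) into the current. Normal ordering ${:}\ {:}$ moves the $J_k$ with $k>0$ to the right.

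Let $L:\Lambda\to\mathbb C((\hbar))$ be any linear form with $L(1)=1$. Let $R=\exp\sum_{k>0}\mathbf e_kp_k/(k\hbar)$. For an operator $A$, define power series in the $\mathbf e_k$ by
$$
\langle A\rangle^\vee=\frac{L(\mathcal D^{-1}AR)}{L(\mathcal D^{-1}R)},\qquad
\langle A\rangle=\frac{L(A\mathcal D^{-1}R)}{L(\mathcal D^{-1}R)}=\langle\mathcal DA\mathcal D^{-1}\rangle^\vee. \tag{1}
$$
One may also set $\mathbf e=0$ throughout.

The model $\int e^{-N\operatorname{Tr}(E\Phi^2+P(\Phi))}d\Phi$ of [HLW] is the following special case. Take $\hbar=1/N$ and $\mathbf e_k=\frac1N\operatorname{Tr}E^k$. Let $L(f)$ be the $1/N$-expansion of the average of $f|_{p_k=\operatorname{Tr}(-\Phi^2)^k}$ for the weight $e^{-N\operatorname{Tr}P(\Phi)}$. The series (1) are then the character expansions by which [HLW] defines its expectation values. As there, we treat them formally.

Define cumulants by $\langle A_1\cdots A_n\rangle=\sum_\pi\prod_{B\in\pi}\kappa(A_i:i\in B)$. The sum runs over set partitions, and the order of the operators is kept. Put
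$$
W_n=\kappa(J(X_1),\dots,J(X_n)).
$$
Let $C_n$ be the cumulants of the symmetric moments $\langle{:}J(X_1)\cdots J(X_n){:}\rangle$. In each degree in $\mathbf e$, the exponents of the $X_i$ in $C_n$ are bounded above, so $C_n$ can be restricted to diagonals. Wick's formula, reproved in Lemma 3, reads
$$
W_n=C_n+\frac{\delta_{n,2}}{(X_1-X_2)^2}. \tag{2}
$$

Throughout, a superscript $\vee$ denotes the same construction with $J^\vee$ and $\langle\ \rangle^\vee$, and with $(X,u)$ and $(Y,w)$ exchanged. The statement in [HLW] presupposes a genus expansion (Definition 4.1 there):
$$
W_n^\vee=\sum_{g\ge0}\hbar^{2g-2+n}\,W^\vee_{g,n}. \tag{3}
$$
This is our only hypothesis.

### The spectral curve

We have $J_kR=\hbar^{-1}\mathbf e_kR$ for $k>0$. Hence $C_n^\vee$ is the cumulant of the series $\sum_{k>0}Y_i^{k-1}p_k$, plus $(\hbar Y)^{-1}(1+\sum_k\mathbf e_kY^{-k})$ when $n=1$. By (2), the forms $W_n\prod dX_i$ and $W_n^\vee\prod dY_i$, without their $(g,n)=(0,1)$ terms, are therefore the two families of [HLW]. Their spectral curve is
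$$
X=W^\vee_{0,1}(Y)=\frac{1+\Theta^\vee(Y)}{Y}. \tag{4}
$$

Here $\Theta^\vee$ is a power series without constant term in $Y$ and the $\mathbf e_kY^{-k}$. Iterating $\Theta=\Theta^\vee((1+\Theta)/X)$ gives the inverse function $Y=(1+\Theta(X))/X$. The series $\Theta$ has the same form in $1/X$ and the $\mathbf e_kX^k$. Substitution thus identifies two rings of iterated Laurent series:
$$
K_n=\mathbb C((Y_1))\cdots((Y_n))[[\mathbf e]]=\mathbb C((X_1^{-1}))\cdots((X_n^{-1}))[[\mathbf e]].
$$
This is the radial ordering $|Y_1|>\dots>|Y_n|$, $|X_1|<\dots<|X_n|$. The residue rule is
$$
[Y^{-1}]\,\phi=-[X^{-1}]\,\phi\,\frac{dY}{dX}\qquad(\phi\in K_1). \tag{5}
$$
It suffices to check (5) on $\phi=X^m\,dX/dY$. This is a derivative if $m\ne-1$, and it equals $-1/Y+\partial_Y\log(1+\Theta^\vee)$ if $m=-1$.

### Extended correlators

Let $\mathcal S(t)=\sinh(t/2)/(t/2)$ and
$$
I_if=\int_{X_i-\hbar u_i/2}^{X_i+\hbar u_i/2}f(\xi)\,d\xi=\hbar u_i\,\mathcal S(\hbar u_i\partial_{X_i})f(X_i).
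$$
Consider bipartite graphs with white vertices $1,\dots,n$ and unlabelled black vertices of positive valency. Multiple edges are allowed.

Suppose that $W_n$ has a genus expansion with $W_{0,1}=Y(X)$. Give a black vertex with edges to $i_1,\dots,i_m$ the weight $(I_{i_1}\otimes\dots\otimes I_{i_m})W_m$, with two exceptions. If $m=1$, omit $W_{0,1}$. If $m=2$ and $i_1=i_2$, use $C_2$ in place of $W_2$. As in [HLW, §2.1], put
$$
\mathbb W_n=\prod_{i=1}^n\frac{e^{u_i(\mathcal S(\hbar u_i\partial_{X_i})-1)Y_i}}{\hbar u_i}\sum_{\Gamma\text{ connected}}\frac{\prod_{b\text{ black}}\operatorname{weight}(b)}{|\operatorname{Aut}\Gamma|}=\sum_{g\ge0}\hbar^{2g-2+n}\,\mathbb W_{g,n}.
$$
A graph with first Betti number $\beta$ and $\ell$ black leaves contributes only to $g\ge\beta+\ell$. So each $\mathbb W_{g,n}$ is a finite sum. We have $\mathbb W_{0,1}=1/u$. Every other $\mathbb W_{g,n}$ lies in $K_n[u_1,\dots,u_n]$ and equals $W_{g,n}$ at $u=0$.

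Finally, define linear maps by
$$
T(w^r\phi)=-e^{-uY}(-\partial_X)^r\Big(e^{uY}\phi\,\frac{dY}{dX}\Big),\qquad
T^\vee(u^r\phi)=-e^{-wX}(-\partial_Y)^r\Big(e^{wX}\phi\,\frac{dX}{dY}\Big).
$$
A subscript $i$ means that the map acts on the $i$-th variables.

**Theorem.** *Assume (3). Then $W_n$ also has a genus expansion, and $W_{0,1}=Y(X)$. For all $(g,n)\ne(0,1)$,*
$$
\mathbb W_{g,n}=T_1\cdots T_n\,\mathbb W^\vee_{g,n},\qquad \mathbb W^\vee_{g,n}=T^\vee_1\cdots T^\vee_n\,\mathbb W_{g,n}. \tag{6}
$$
*In particular, setting $u=0$ and $w=0$ respectively, the forms $\omega_{g,n}=W_{g,n}\prod dX_i$ and $\omega^\vee_{g,n}=W^\vee_{g,n}\prod dY_i$ satisfy*
$$
\begin{aligned}
\omega_{g,n}&=(-1)^n\sum_{r_1,\dots,r_n\ge0}\ \prod_i\Big(-d_i\frac1{dX_i}\Big)^{r_i}[w_i^{r_i}]\ \Big(\mathbb W^\vee_{g,n}\prod_i dY_i\Big),\\
\omega^\vee_{g,n}&=(-1)^n\sum_{r_1,\dots,r_n\ge0}\ \prod_i\Big(-d_i\frac1{dY_i}\Big)^{r_i}[u_i^{r_i}]\ \Big(\mathbb W_{g,n}\prod_i dX_i\Big).
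\end{aligned} \tag{7}
$$

These formulas are finite and coordinate-free. So if the curve is parametrised by coverings $X(z),Y(z)$ and the series are expansions of meromorphic forms on it, the formulas hold for those forms. Thus (7) is [HLW, Theorem 4.7], and (6) is its parametrised version.

## 3. Proof

### The transform

The derivative $\partial=d/dt$ is bijective on $\mathcal E=e^t\,\mathbb C[t]$. So $\partial^d$ is defined on $\mathcal E$ for **every** integer $d$. On arbitrary formal sums with $f_d\in\mathcal E$, define
$$
\boxed{\ \mathcal F:\ \sum_{d\in\mathbb Z}Y^{d-1}f_d(w/Y)\ \longmapsto\ \sum_{d\in\mathbb Z}X^{-d-1}\,(\partial^df_d)(u/X).\ }
$$
This definition does not involve the spectral curve. The inverse of $\mathcal F$ is given by the same formula with $(X,u)$ and $(Y,w)$ exchanged.

We apply $\mathcal F$ coefficientwise in $\hbar$ and $\mathbf e$, and entrywise to operators. In $n$ pairs of variables, $\mathcal F_1\cdots\mathcal F_n$ acts on the analogous sums with coefficients in $\mathcal E^{\otimes n}$.

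### The transform of a vertex operator

Put
$$
V(u,X)=\frac1{\hbar u}\,{:}\exp\int_{X-\hbar u/2}^{X+\hbar u/2}J(\xi)\,d\xi\,{:}\,,\qquad U(u,X)=V(u,X)-\frac{e^{u/X}}{\hbar u}.
$$
Then $U$ is a power series in $u$, and $U(0,X)=J(X)-1/(\hbar X)$.

We use the boson–fermion correspondence ([K, §14.10], [MJD]) in the form
$$
\frac1{x-y}\Big({:}\exp\sum_{k\ne0}\frac{x^k-y^k}{k}J_k{:}-1\Big)=\sum_{i,j\in\mathbb Z}x^jy^{-i-1}\hat E_{ij}. \tag{8}
$$
Here $\hat E_{ii}$ is diagonal in the Schur basis. For $i\ne j$, we have $\hat E_{ij}s_\lambda=\pm s_\mu$ if the set $\{\mu_r-r\}_{r\ge1}$ arises from $\{\lambda_r-r\}_{r\ge1}$ by replacing the element $j$ by $i$. If there is no such $\mu$, then $\hat E_{ij}s_\lambda=0$. Each matrix entry of (8) is a finite sum.

**Lemma 1.** $\ \mathcal D\,U(u,X)\,\mathcal D^{-1}=\mathcal F\,U^\vee(w,Y)$.

*Proof.* Write $N=1/\hbar$ and put
$$
f_{ij}(t)=\frac{(1+\hbar t/2)^{N+i}}{(1-\hbar t/2)^{N+j+1}},\qquad c(t)=\frac{f_{0,-1}(t)-e^t}{\hbar t}.
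$$
Since $\log f_{ij}\in t+\hbar t\,\mathbb C[t][[\hbar]]$, both lie in $\mathcal E[[\hbar]]$.

Replacing $(x,y)$ by $(1/y,1/x)$ in (8) gives the same formula with $J_{-k}$ on the left and $x^iy^{-j-1}$ on the right. The mode $J_0$ contributes a factor $(x/y)^N$ to $V$ and to $V^\vee$. Taking $x,y=X\pm\hbar u/2$, and then $x,y=Y\pm\hbar w/2$, we get
$$
\begin{aligned}
U&=X^{-1}c(u/X)+\sum_{i,j}X^{j-i-1}f_{ji}(u/X)\,\hat E_{ij},\\
U^\vee&=Y^{-1}c(w/Y)+\sum_{i,j}Y^{i-j-1}f_{ij}(w/Y)\,\hat E_{ij}.
\end{aligned}
$$

Define $\gamma_i$ by $\gamma_0=1$ and $\gamma_i/\gamma_{i-1}=1+\hbar i$. Row $r$ of $\lambda$ contributes $\gamma_{\lambda_r-r}/\gamma_{-r}$ to the eigenvalue of $\mathcal D$. Hence $\mathcal D\hat E_{ij}\mathcal D^{-1}=(\gamma_i/\gamma_j)\hat E_{ij}$, and the lemma reduces to
$$
\partial^{\,i-j}f_{ij}=\frac{\gamma_i}{\gamma_j}\,f_{ji}. \tag{9}
$$
Since $\partial$ is invertible, (9) for $(i,j)$ is equivalent to (9) for $(j,i)$. So let $d=i-j\ge0$. The Leibniz rule and the binomial theorem give
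$$
\begin{aligned}
\partial_s^d\,\frac{(1+s)^{a+d}}{(1-s)^{a+1}}
&=(a+1)\cdots(a+d)\sum_{k=0}^d\binom dk\frac{(1+s)^{a+k}}{(1-s)^{a+k+1}}\\
&=2^d(a+1)\cdots(a+d)\,\frac{(1+s)^a}{(1-s)^{a+d+1}}.
\end{aligned}
$$
With $s=\hbar t/2$ and $a=N+j$, this is (9). ∎

### The transform of an exponential

Now let $X$ and $Y$ be related by (4). Arguments of $\mathcal F$ are expanded in $Y$, and its values in $1/X$.

**Lemma 2.** *For $G\in K_n[w_1,\dots,w_n]$,*
$$
\mathcal F_1\cdots\mathcal F_n\big(e^{\sum w_iX_i}\,G\big)=e^{\sum u_iY_i}\;T_1\cdots T_n\,G. \tag{10}
$$
*The same holds for $\mathcal F^{-1}$ and $T^\vee$, with $(X,u)$ and $(Y,w)$ exchanged. Moreover,*
$$
\mathcal F\,\frac{e^{wX}-e^{w/Y}}{w}=\frac{e^{uY}-e^{u/X}}{u}. \tag{11}
$$

*Proof.* First let $n=1$ and $G=\phi\in K_1$. Then $e^{wX}\phi=\sum_dY^{d-1}f_d(w/Y)$, where
$$
f_d(t)=[Y^{-1}]\;Y^{-d}\,e^{tXY}\phi .
$$
We have $XY=1+\Theta^\vee$, and a given monomial in $Y$ and $\mathbf e$ occurs in $(\Theta^\vee)^m\phi$ for only finitely many $m$. So $f_d\in\mathcal E[[\mathbf e]]$ for every $\phi$.

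Applying $\partial$ to $f_d$ replaces $\phi$ by $XY\phi$. Since $XY$ is a unit, applying $\partial^{-1}$ replaces $\phi$ by $\phi/(XY)$. By (5),
$$
\partial^df_d(t)=[Y^{-1}]\;X^d\,e^{tXY}\phi=-[X^{-d-1}]\;e^{tXY}\phi\,\frac{dY}{dX}.
$$
Multiply by $X^{-d-1}$, put $t=u/X$ and sum over $d$. This gives $\mathcal F(e^{wX}\phi)=-e^{uY}\phi\,dY/dX$, as claimed.

Next, $[\partial,t]=1$ implies $\partial^{d+1}(tf)=t\,\partial^{d+1}f+(d+1)\,\partial^df$ for all $d\in\mathbb Z$. By the definition of $\mathcal F$, this says
$$
\mathcal F\circ w=-\partial_X\circ\mathcal F. \tag{12}
$$
So (10) holds for $n=1$.

For general $n$ and a monomial $G$, (10) is a product of $n$ one-variable identities. This suffices. Indeed, each coefficient on either side involves only monomials of $G$ whose exponents are all bounded above, and an iterated Laurent series has finitely many of those. The whole argument is symmetric in $X$ and $Y$.

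The left quotient in (11) is $Y^{-1}e^t(e^{t\Theta^\vee}-1)/t$ at $t=w/Y$, so it lies in the domain of $\mathcal F$. Likewise the right quotient lies in the range. On the range, $-\partial_X=\mathcal Fw\mathcal F^{-1}$ is injective. By (12) and (10), it sends both sides of (11) to $-e^{uY}\,dY/dX-X^{-2}e^{u/X}$. ∎

### The graph expansion

Write $V_i=V(u_i,X_i)$, and similarly $U_i$.

**Lemma 3.** *Formula (2) holds. If the $W_m$ have genus expansions with $W_{0,1}=Y(X)$, then*
$$
\kappa(V_1,\dots,V_n)=e^{\sum u_iY_i}\,\mathbb W_n .
$$
*The same statements hold on the $\vee$ side.*

*Proof.* On either side, the commutator of the annihilating part of the current at $\xi_1$ with the creating part at $\xi_2$ is the radially ordered expansion of $B=(\xi_1-\xi_2)^{-2}$. Use $e^ae^b=e^{[a,b]}e^be^a$ for scalar $[a,b]$, and then the exponential formula relating symmetric moments to their cumulants. As power series in the $u_i$,
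$$
\begin{aligned}
\Big\langle\prod_i{:}e^{I_iJ}{:}\Big\rangle
&=e^{\sum_{i<j}(I_i\otimes I_j)B}\,\big\langle{:}e^{\sum_iI_iJ}{:}\big\rangle\\
&=\exp\Big(\sum_{i<j}(I_i\otimes I_j)B+\sum_{m\ge1}\frac1{m!}\sum_{i_1,\dots,i_m}(I_{i_1}\otimes\dots\otimes I_{i_m})\,C_m\Big).
\end{aligned}
$$
Expanding the exponential gives the sum over all bipartite graphs, with factors $1/|\operatorname{Aut}\Gamma|$. A black vertex of valency $m$ carries $C_m$, plus $B$ if $m=2$ and its two neighbours differ. The same formula holds for each subset of the white vertices, and weights multiply over components. So the cumulant is the sum over connected graphs.

Only the star graph contributes to the coefficient of $u_1\cdots u_n$ in this cumulant, which gives (2). The black vertices therefore have the weights of Section 2, except that the leaves still include $\hbar^{-1}W_{0,1}$. Summing over any number of such leaves at vertex $i$ gives the factor $\exp\big(u_i\mathcal S(\hbar u_i\partial_{X_i})Y_i\big)$. Dividing by $\prod\hbar u_i$ finishes the proof. ∎

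### Proof of the theorem

By (1) and Lemma 1,
$$
\langle U_1\cdots U_n\rangle=\mathcal F_1\cdots\mathcal F_n\,\langle U_1^\vee\cdots U_n^\vee\rangle^\vee .
$$
Each coefficient here is a finite sum, because the term of $U^\vee$ with prefactor $Y^{d-1}$ shifts the degree in $\Lambda$ by $d$. The same identity holds for cumulants, since they are sums of products of moments in disjoint variables.

Adding scalars to operators changes only the first cumulant. So (3) and Lemma 3 give
$$
\kappa^\vee(U_1^\vee,\dots,U_n^\vee)=\delta_{n,1}\frac{e^{wX}-e^{w/Y}}{\hbar w}+e^{\sum w_iX_i}\,{\sum_g}'\,\hbar^{2g-2+n}\,\mathbb W^\vee_{g,n},
$$
where the prime omits $(g,n)=(0,1)$. Apply $\mathcal F_1\cdots\mathcal F_n$ and use Lemma 2:
$$
\kappa(U_1,\dots,U_n)=\delta_{n,1}\frac{e^{uY}-e^{u/X}}{\hbar u}+e^{\sum u_iY_i}\,{\sum_g}'\,\hbar^{2g-2+n}\;T_1\cdots T_n\mathbb W^\vee_{g,n}. \tag{13}
$$
At $u=0$ the left side is $W_n-\delta_{n,1}/(\hbar X)$. Hence $W_n$ has a genus expansion, and $W_{0,1}=Y(X)$.

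Lemma 3 now applies to the left side of (13). It gives the same expression with $\mathbb W_{g,n}$ in place of $T_1\cdots T_n\mathbb W^\vee_{g,n}$. This proves the first formula in (6). By Lemma 2, $T_1^\vee\cdots T_n^\vee$ is inverse to $T_1\cdots T_n$, which proves the second. ∎

## 4. Supplement: the other duality theorems of [HLW]

### Universal duality

Let $dX,dY$ be nonzero meromorphic forms on a connected Riemann surface. A *system* is a family of symmetric meromorphic differentials $\omega_{g,n}$, $(g,n)\ne(0,1)$, that is regular on the diagonal. This means that $\omega_{g,n}-\delta_{(g,n),(0,2)}\,dz_1dz_2/(z_1-z_2)^2$ is holomorphic near $(o,\dots,o)$ for generic $o$.

**Corollary** ([ABDKS1]; [HLW, §2.1]). *Let $\omega^\vee$ be any system, and define $\omega$ by the first line of (7). Then $\omega$ is a system, and both formulas (6) hold.*

*Proof.* Each assertion involves finitely many $\omega^\vee_{g,n}$ and may be checked near $(o,\dots,o)$. Choose $o$ generic, and choose local primitives $X,Y$ with $Y(o)\ne0$. The definition gives $\omega_{0,2}=\omega_{0,2}^\vee$, so regularity is only in question for $2g-2+n>0$.

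Suppose first that $X-1/Y$ and all $W^\vee_{g,n}-\delta_{(g,n),(0,2)}(Y_1-Y_2)^{-2}$ are polynomials in the $Y_i$. Take $\mathbf e=0$. Since $L\circ\mathcal D^{-1}$ is an arbitrary normalised linear form, we can choose $L$ to realise these data. The theorem then gives (6) as identities of rational functions. By (2), each $W_{g,n}$ with $2g-2+n>0$ is a power series in the $1/X_i$, hence in the $Y_i$. So it has no pole along $Y_i=Y_j$.

In general, approximate the data by their Taylor polynomials at $o$. On a small fixed polydisc, the resulting holomorphic functions $W_{g,n}$ converge locally uniformly off the diagonals, by (7). The maximum principle, applied to a torus with distinct radii, shows that they also converge near the centre, with all derivatives. So regularity and (6) pass to the limit. ∎

### The $Y$–$\tilde Y$ duality and the reflection formula

Take one system $\omega$ and the two pairs $(x,Y)$ and $(x,\tilde Y)$, where $\tilde Y=Y+\lambda x$. Both pairs give the same $\mathbb W_{g,n}$, since $\mathcal S(\hbar u\partial_x)-1$ kills $x$. By the corollary, with the two sides exchanged, the dual extended forms arise from $\mathbb W_{g,n}\prod dx_i$ by the substitutions $u^r\alpha\mapsto-A^r\alpha$ and $u^r\alpha\mapsto-\tilde A^r\alpha$ in each variable. Here $\alpha$ is a 1-form and
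$$
A=-d\frac1{dY}-w\frac{dx}{dY},\qquad \tilde A=-d\frac1{d\tilde Y}-v\frac{dx}{d\tilde Y}.
$$
Put
$$
M=v+\lambda\tilde A=e^{vY/\lambda}\Big(-\lambda\, d\frac1{d\tilde Y}\Big)e^{-vY/\lambda},\qquad Q(w^s\alpha)=M^s\alpha .
$$
From $\lambda\,dx=d\tilde Y-dY$ we get $M(\phi\,dx)=-d\phi-\tilde A(\phi\,dY)$. Therefore
$$
QA(w^s\phi\,dY)=-M^s\big(d\phi+M(\phi\,dx)\big)=\tilde AQ(w^s\phi\,dY).
$$
So $QA^r\alpha=\tilde A^r\alpha$, and we obtain the $Y$–$\tilde Y$ duality of [HLW, §5.2]:
$$
\mathbb W_{g,n}^{\vee(x,\tilde Y)}\prod d\tilde Y_i=Q_1\cdots Q_n\Big(\mathbb W_{g,n}^{\vee(x,Y)}\prod dY_i\Big).
$$

Now suppose, as there, that $x(-z)=-x(z)$, that $Y(-z)=\tilde Y(z)$, and that $\omega_{g,n}$ is odd in each argument. Then $\mathbb W_{g,n}$ is even in each $z_i$. At $w=v=0$, the reflection $z_1\mapsto-z_1$ therefore just replaces $A_1$ by $\tilde A_1$ and $dx_1$ by $-dx_1$. Using $Q_1$ alone gives the reflection formula of [HLW, §5.2]:
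$$
\omega^{\vee(x,Y)}_{g,n}(-z_1,z_2,\dots,z_n)=-\sum_{s\ge0}\Big(-\lambda\,d_1\frac1{d\tilde Y_1}\Big)^s[w_1^sw_2^0\cdots w_n^0]\ \mathbb W^{\vee(x,Y)}_{g,n}\prod dY_i .
$$
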